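\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{Well-Posedness for Rank-Based Diffusions with Singular Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ particles on the line whose drifts and covariances are assigned by rank, and we allow the covariance matrix to be singular. For constant coefficients we give necessary and sufficient conditions for the martingale problem to be well-posed. When the noises are independent, the conditions say that adjacent ranks with zero variance must have the same drift. The conditions remain sufficient for locally Lipschitz coefficients of linear growth. We then show that a well-posed system with constant coefficients generates a Brownian filtration, even after multiple collisions, provided that every gap between adjacent ranks has positive variance. This extends the existence and uniqueness results of Ichiba and Karatzas from three particles to any number, and answers their question about the filtration.

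\medskip\noindent\textbf{Mathematics Subject Classification (2020):} 60H10, 60J60, 60J55, 60G44
\end{abstract}

\section{Introduction}

This paper concerns stochastic differential equations (SDEs) of the form
\begin{equation}\label{sde}
 dX_t=\pi(X_t)\bigl\{g(X_t^\downarrow)\,dt+\sigma(X_t^\downarrow)\,d\beta_t\bigr\},
\end{equation}
where $X$ takes values in $\R^n$, $\beta$ is a $d$-dimensional Brownian motion, $x^\downarrow$ is the decreasing rearrangement of $x$, and $\pi(x)$ is a permutation matrix with $x=\pi(x)x^\downarrow$. Thus the particle which currently holds rank $k$ is driven by the $k$th rows of $g$ and $\sigma$. The coefficients jump across the hyperplanes $\{x^i=x^j\}$, and the process may reach the places where several of these hyperplanes meet. We ask when existence and uniqueness in law hold if $\sigma\sigma^T$ is singular.

Such systems were proposed as models for equity markets; see Banner, Fernholz, and Karatzas \cite{BFK}. They are well understood when the coefficients are constant and $\sigma\sigma^T$ is positive definite. Existence and uniqueness in law then follow from the theorem of Bass and Pardoux \cite{BP} on covariances which are constant on polyhedra. Ichiba, Karatzas, and Shkolnikov \cite{IKS} show that, with independent noises, the solution is strong until three particles collide, and Sarantsev \cite{Sa} determines when such collisions occur. Gu\'erin and Krell \cite{GK} have recently proposed systems whose coefficients depend upon both rank and position. For general $n$, their well-posedness results require ellipticity, and diffusion coefficients which depend upon only one of the two.

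Much less is known when the covariance is singular. The proof in \cite{BP} rests on ellipticity, and Girsanov's Theorem no longer removes the drift. Fernholz, Ichiba, Karatzas, and Prokaj \cite{FIKP} treat two particles, one of which may have zero variance. Ichiba and Karatzas \cite{IK} treat three particles with the variances $(0,1,0)$ and $(1,0,1)$, and they leave the extension to $n\ge4$ open. Triple collisions do occur in their second system. They ask \cite[Remark 3.3]{IK} whether, after such a collision, the filtration of the particles might fail to be generated by any Brownian motion, as Tsirelson \cite{Ts} showed for Walsh's process.

We settle the question of well-posedness for every $n$, every constant covariance, and every constant drift, and we answer the question about the filtration. The general statements need some notation and appear in Sections~\ref{sec:wp} and~\ref{sec:filt}. Two examples show what they contain. The first is the system with independent noises,
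\begin{equation}\label{indep}
 dX^i_t=\sum_{k=1}^n\ind{\{X^i_t\text{ has rank }k\}}\bigl(g_k\,dt+\sigma_k\,dB^i_t\bigr),\qquad 1\le i\le n,
\end{equation}
where $\sigma_k\ge0$ and ties are resolved by a fixed rule. Corollary~\ref{cor:indep} states that existence and uniqueness in law hold from every initial point if and only if
\begin{equation}\label{indepcond}
 g_k=g_{k+1}\quad\text{whenever}\quad\sigma_k=\sigma_{k+1}=0.
\end{equation}
If no two adjacent variances vanish, then Theorem~\ref{thm:filt} shows that the filtration of $X$ is generated by a Brownian motion. In particular, the failure contemplated in \cite{IK} does not occur. We may also replace $g_k$ and $\sigma_k$ by locally Lipschitz functions of $X^i_t$ with linear growth, which is the model of \cite{GK}. It is well-posed as soon as $\sigma_k$ and $\sigma_{k+1}$ never have a common zero.

In the second example a single Brownian motion drives all of the particles:
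\begin{equation}\label{common}
 dX^i_t=\sum_{k=1}^n\ind{\{X^i_t\text{ has rank }k\}}\,\sigma_k\,dW_t,\qquad 1\le i\le n.
\end{equation}
By Theorem~\ref{thm:iff}, this system is well-posed exactly when the sequence $(\sigma_k)$ has at most one strict increase, at most one strict decrease, and no four consecutive terms of the form $p,p,q,q$ with $p\ne q$. Thus $(1,0,0,0)$ and $(0,1,0,0)$ give well-posed systems, while $(1,1,0,0)$ and $(2,1,0,0)$ do not.

The ranked process $X^\downarrow$ is normally reflected in a convex cone, so it is a function of $\beta$ by the work of Tanaka \cite{Ta}. The difficulty is to decide which particle holds which rank after a multiple collision. We first show that such collisions carry no local time. For nondegenerate reflected Brownian motion this is the boundary property of Reiman and Williams \cite{RW}, and our argument is a variant of the Bessel comparison used in \cite{IPBKF}. It follows that, when a collision closes two or more noisy gaps, each of them closes again infinitely often immediately afterwards. These smaller collisions shuffle the particles and erase any choice made at the larger one. An induction then gives the conditional law of $X$ given $\beta$ as a finite product of uniform random permutations.

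We should credit several other ideas. The base of the induction is a version of the fact that, in Tanaka's equation, the signs of the excursions are independent of the driving noise; see \cite{LR}, and see \cite{BPY,Ha} for Walsh's process. The shuffling estimate is a form of Pr\'ager's theorem \cite{Pr} on products of projections. Our counterexamples attach random labels to excursions in the manner of Prokaj \cite{Pro}. The result on filtrations uses the monotone coupling from the past of Propp and Wilson \cite{PW}.

Section~\ref{sec:not} fixes notation and states the conditions on the coefficients. Section~\ref{sec:rank} deals with the ranked process, and Section~\ref{sec:names} computes the law of the names given the ranks. We prove the well-posedness results in Section~\ref{sec:wp} and the result on filtrations in Section~\ref{sec:filt}.

\section{Notation and Chamber Structure}\label{sec:not}

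Superscripts denote components, and $N$ denotes a constant which may change from line to line. Let $n\ge2$ and $\Delta=\{1,\dots,n-1\}$. For $k\in\Delta$ set $\alpha_k=e_k-e_{k+1}$, and define
\[
 C=\{y\in\R^n:y^1\ge\dots\ge y^n\},\qquad J(y)=\{k\in\Delta:y^k=y^{k+1}\}.
\]
The symmetric group $\Sym$ acts on $\R^n$ by $we_k=e_{w(k)}$. We write $s_k$ for the transposition of $k$ and $k+1$, and $\Sym_I$ for the subgroup generated by $\{s_k:k\in I\}$. The orbits of $\Sym_I$ in $\{1,\dots,n\}$ are intervals, which we call the \emph{clusters} of $I$. The stabilizer of $y\in C$ is $\Sym_{J(y)}$.

We say that $w$ \emph{ranks} $x$ if $x=wx^\downarrow$. In this case $w(k)$ is the \emph{name} of the particle with rank $k$. We fix a Borel map $\pi:\R^n\to\Sym$ such that $\pi(x)$ ranks $x$, and continuous functions $g:C\to\R^n$ and $\sigma:C\to\R^{n\times d}$. Weak solutions of \eqref{sde} correspond to solutions of the martingale problem with the coefficients
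\begin{equation}\label{ab}
 a(x)=\pi(x)\,\sigma\sigma^T(x^\downarrow)\,\pi(x)^T,\qquad b(x)=\pi(x)\,g(x^\downarrow).
\end{equation}
We call \eqref{sde} \emph{well-posed} if this problem has exactly one solution for each initial point. Filtrations satisfy the usual conditions.

The noise and the drift of the $k$th gap are
\[
 v_k(y)=\sigma(y)^T\alpha_k\in\R^d,\qquad \mu_k(y)=\langle\alpha_k,g(y)\rangle,
\]
and $Z=\{k\in\Delta:v_k\equiv0\}$ is the set of gaps with no noise. We will use the following conditions.
\begin{itemize}
\item[(A1)] If $k\in Z$, then $\mu_k\equiv0$. If $y\in C$ and $k\in J(y)\setminus Z$, then $v_k(y)\ne0$.
\item[(A2)] If $y\in C$ and $k,l\in J(y)\setminus Z$ are distinct, then $v_k(y)$ is not a positive multiple of $v_l(y)$.
\item[(A3)] There is no $k\notin Z$ such that both $k-1$ and $k+1$ belong to $Z$.
\end{itemize}
For constant coefficients, the second half of (A1) is automatic, and (A2) says that no two gaps have correlation $+1$.

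\begin{remark}\label{rem:ties}
Under (A1) we have $s_kg=g$ and $s_k\sigma=\sigma$ for $k\in Z$. Hence, if $J(x^\downarrow)\subset Z$, then $wg(x^\downarrow)$ and $w\sigma(x^\downarrow)$ are the same for every $w$ that ranks $x$, and $a$ and $b$ are continuous at $x$.
\end{remark}

We will need one fact about random permutations.

\begin{lemma}\label{lem:mix}
There are constants $N$ and $\theta<1$, depending only upon $n$, with the following property. Suppose that a sequence $I_1,\dots,I_m\subset\Delta$ can be cut into $r$ consecutive runs, each of which has union $I$. Let $U_1,\dots,U_m$ be independent, with $U_j$ uniform on $\Sym_{I_j}$. Then the law of $U_1\cdots U_m$ is within $N\theta^r$ in total variation of the uniform law on $\Sym_I$.
\end{lemma}

\begin{proof}
Let $P_If(w)$ be the average of $f(wu)$ over $u\in\Sym_I$. This is an orthogonal projection on $\ell^2(\Sym)$, and $P_{I'}P_I=P_IP_{I'}=P_I$ when $I'\subset I$. We claim that there is $\theta_I<1$ such that $\|Qf\|\le\theta_I\|f\|$ whenever $P_If=0$ and $Q=P_{I_m}\cdots P_{I_1}$ with $\bigcup_jI_j=I$. The lemma follows by applying the claim $r$ times, starting from $f=\delta_1-P_I\delta_1$, where $\delta_1$ is the unit mass at the identity.

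We induct on $|I|$, the case $I=\emptyset$ being trivial. Dropping the last factors cannot decrease $\|Qf\|$. We may therefore assume that $Q=P_{I''}Q'$, where the sets appearing in $Q'$ have union $I'\subsetneq I$ and $I'\cup I''=I$. If the claim fails, then there is a sequence of such products and of unit vectors $f$ with $\|Qf\|\to1$. Along a subsequence, $I'$ and $I''$ are fixed and $f\to f_\infty$. The operator $Q'$ fixes the range of $P_{I'}$ and preserves its orthogonal complement, so
\[
 \|Qf\|^2\le\|Q'f\|^2\le\|P_{I'}f\|^2+\theta_{I'}^2\|f-P_{I'}f\|^2.
\]
Hence $P_{I'}f_\infty=f_\infty$ and $Q'f\to f_\infty$. It follows that $\|P_{I''}f_\infty\|=1$. The unit vector $f_\infty$ is then invariant under both $\Sym_{I'}$ and $\Sym_{I''}$, and so under $\Sym_I$. This contradicts $P_If_\infty=0$.
\end{proof}

Finally, we recall from \cite[Section VI.1]{RY} that a nonnegative continuous semimartingale $S$ satisfies
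\begin{equation}\label{lt}
 \int_0^t\ind{\{S=0\}}\,d\langle S\rangle=0,\qquad
 \int_0^t\ind{\{S=0\}}\,dS=\lim_{\eps\to0+}\frac1{2\eps}\int_0^t\ind{\{S<\eps\}}\,d\langle S\rangle .
\end{equation}
In particular, the second process is nondecreasing. We say that $S$ \emph{starts an excursion} at $\gamma$ if $S_\gamma=0$ and $S>0$ on $(\gamma,\gamma+\delta)$ for some $\delta>0$.

\section{Initial Estimates for the Ranked Process}\label{sec:rank}

In this section and the next, $g$ and $\sigma$ are bounded and Lipschitz, (A1) holds, and $(X,\beta)$ is a weak solution of \eqref{sde} with $X_0=x$, relative to a filtration $(\F_t)$. We write
\[
 Y=X^\downarrow,\qquad \pi_t=\pi(X_t),\qquad \xi_t=\int_0^tg(Y)\,ds+\int_0^t\sigma(Y)\,d\beta,
\]
so that $dX=\pi\,d\xi$. We also set $G^k=\langle\alpha_k,Y\rangle$ and $\eta^k=\langle\alpha_k,\xi\rangle$, and we let $J[s,t]$ denote the union of the sets $J(Y_u)$ over $u\in[s,t]$. The set $\{\pi_u(1),\dots,\pi_u(k)\}$ is constant on any interval where $G^k>0$. Consequently,
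\begin{equation}\label{coset}
 \pi_t\in\pi_s\Sym_I\quad\text{when }J[s,t]\subset I.
\end{equation}

\begin{lemma}\label{lem:rank}
There are continuous, nondecreasing, adapted processes $L^k$, starting at zero and increasing only when $G^k=0$, such that
\begin{equation}\label{refl}
 Y=x^\downarrow+\xi+\sum_{k\in\Delta}\alpha_kL^k .
\end{equation}
\end{lemma}

\begin{proof}
For a set $A$ of names, put $X^A=\sum_{i\in A}X^i$. Then $\Sigma^k=Y^1+\dots+Y^k$ is the maximum of $X^A$ over $|A|=k$, so it is a continuous semimartingale. With $A_t=\{\pi_t(1),\dots,\pi_t(k)\}$, define
\[
 L^k=\Sigma^k-\Sigma^k_0-(\xi^1+\dots+\xi^k)=\sum_{|A|=k}\int_0^\cdot\ind{\{A_t=A\}}\,d(\Sigma^k_t-X^A_t).
\]
The process $\Sigma^k-X^A$ is nonnegative and vanishes when $A_t=A$, so $L^k$ is nondecreasing by \eqref{lt}. On an interval where $G^k>0$, the set $A_t$ is constant, and therefore so is $L^k$. Since $L^0=L^n=0$ and $Y^k=\Sigma^k-\Sigma^{k-1}$, we obtain \eqref{refl}.
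\end{proof}

Equation \eqref{refl} is an SDE with normal reflection in $C$. Tanaka \cite{Ta} shows that the Skorokhod problem in a convex set has at most one solution, and that reflected SDEs with bounded Lipschitz coefficients have pathwise unique strong solutions. No ellipticity is required. Thus $Y$ is adapted to $\beta$, and the law of $(Y,\beta)$ depends only upon $x$. From \eqref{refl} we also have
\begin{equation}\label{gap0}
 G^k=G^k_0+\eta^k+2L^k-L^{k-1}-L^{k+1}.
\end{equation}

\begin{lemma}\label{lem:gaps}
If $k\in Z$, then $G^k$ is nonincreasing. If $k\notin Z$, then the zero set of $G^k$ has Lebesgue measure zero, and
\begin{equation}\label{gap}
 G^k=G^k_0+\eta^k+\ell^k-V^k,
\end{equation}
where $\ell^k=\int\ind{\{G^k=0\}}\,dG^k$ and $V^k=\int\ind{\{G^k>0\}}\,d(L^{k-1}+L^{k+1})$ are nondecreasing.
\end{lemma}

\begin{proof}
If $k\in Z$, then $\eta^k=0$. By \eqref{gap0}, $G^k$ is nonincreasing on each interval where it is positive, and hence everywhere. If $k\notin Z$, then \eqref{lt} gives $\int\ind{\{G^k=0\}}|v_k(Y)|^2\,dt=0$, so the zero set is null by (A1). We obtain \eqref{gap} by splitting $dG^k$ according to whether $G^k$ vanishes.
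\end{proof}

The next estimate is the only place in the proof of uniqueness where (A2) is used directly.

\begin{lemma}\label{lem:soft}
Assume (A2), and let $k,l\notin Z$ be distinct. Then $\int_0^\infty\ind{\{G^l=0\}}\,d\ell^k=0$.
\end{lemma}

\begin{proof}
Fix $w\in\Sym$ and consider the planar process $U=(\langle w\alpha_k,X\rangle,\langle w\alpha_l,X\rangle)$, which has bounded drift and covariance. Apply It\^o's formula to the convex function $(|u|^2+\eps)^{1/2}$, whose gradient is bounded by one. The second-order term is nonnegative, and its expectation over $[0,t]$ is bounded uniformly in $\eps$. When $\pi_s=w$, we have $U_s=(G^k_s,G^l_s)$, and the covariance of $U$ is the Gram matrix of $v_k(Y_s)$ and $v_l(Y_s)$. Letting $\eps\to0$, using Fatou's Lemma, and summing over $w$, we find that
\[
 \int_0^t\frac{|G^l\,v_k(Y)-G^k\,v_l(Y)|^2}{(G^k+G^l)^3}\,ds<\infty\qquad\text{a.s.}
\]
By (A1) and (A2), the continuous function
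\[
 y\mapsto\min_{0\le\lambda\le1}|\lambda v_k(y)-(1-\lambda)v_l(y)|
\]
is positive when $k,l\in J(y)$. Set $S=G^k+G^l$. The path $Y([0,t])$ is compact, so this function is bounded away from zero along the path when $S$ is small. Hence $\int_0^tS^{-1}\,ds<\infty$, and \eqref{lt} gives
\[
 0\le\int_0^t\ind{\{S=0\}}\,dS\le N\lim_{\eps\to0+}\int_0^t\ind{\{S<\eps\}}\,S^{-1}\,ds=0.
\]
The integral on the left equals $\int_0^t\ind{\{G^l=0\}}\,d\ell^k+\int_0^t\ind{\{G^k=0\}}\,d\ell^l$, so both of these terms vanish.
\end{proof}

We now turn this statement about local time into a statement about every excursion.

\begin{lemma}\label{lem:start}
Assume (A2) and fix $s\ge0$. Almost surely, whenever a gap $G^k$ starts an excursion at a time $\gamma$, we have $k\notin Z$, $\gamma\ne s$, and $J(Y_\gamma)\subset Z\cup\{k\}$, and $\gamma$ is not the first zero of any $G^j$ with $j\in Z$.
\end{lemma}

\begin{proof}
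Gaps in $Z$ have no excursions, so fix $k\notin Z$. Let $H$ be the indicator of the set of zeros $t$ of $G^k$ such that $t=s$, or $t$ is the first zero of some $G^j$ with $j\in Z$, or $G^l_t=0$ for some $l\notin Z\cup\{k\}$. Then $H$ is predictable, and $\int H\,d\ell^k=0$ by Lemma~\ref{lem:soft}.

Put $\gamma(t)=\sup\{u<t:G^k_u=0\}$, with $\sup\emptyset=0$, and let $K_t=H_{\gamma(t)}$ and $S=KG^k$. We must show that $S\equiv0$. The balayage formula \cite[Theorem VI.4.2]{RY} gives $S=\int K\,dG^k$. As $K=H$ at all but countably many zeros of $G^k$, we have
\[
 S=\int K\,d\eta^k-\int K\,dV^k .
\]
Fix $r>0$. By (A1), we may choose $\delta,\lambda>0$ such that $\lambda|v_k(y)|^2\ge2|\mu_k(y)|$ when $y\in C$, $|y|\le r$, and $\langle\alpha_k,y\rangle\le\delta$. Let $T$ be the first time that $|Y|\ge r$ or $S\ge\delta$. Since $S=G^k$ when $K=1$, It\^o's formula shows that $1-\exp(-\lambda S_{t\wedge T})$ is a nonnegative supermartingale. It starts at zero, so it vanishes. Thus $S=0$ until $|Y|$ reaches $r$, and $r$ is arbitrary.
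\end{proof}

\section{The Law of the Names Given the Ranks}\label{sec:names}

We now assume (A1)--(A3), and we set $\G_t=\F_t\vee\sigma(\beta_u:u\ge0)$.

\begin{definition}
The interval $[s,t]$ has \emph{type} $I$ if $J[s,t]=I$ and $J(Y_u)=I$ for some $u\in[s,t]$. A finite partition of an interval is \emph{typed} if each of its closed pieces has a type.
\end{definition}

In other words, an interval has a type if the gaps which close during the interval are all closed at one common time. Each time $u$ has a neighborhood on which $J(Y)\subset J(Y_u)$. By compactness, every compact interval has a typed partition, and the interior points of the partition may be taken from any given countable dense set. When we choose such a partition, we take the first suitable one in a fixed enumeration, so the choice is a measurable function of $Y$.

The goal of this section is the following formula.

\begin{theorem}\label{thm:names}
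Fix times $t_0<\dots<t_m$ and sets $I_1,\dots,I_m\subset\Delta$. On the event that $[t_{j-1},t_j]$ has type $I_j$ for each $j$, the conditional law of $(X_{t_j})_{1\le j\le m}$ given $\G_{t_0}$ is the law of
\[
 \bigl(\pi_{t_0}U_1\cdots U_j\,Y_{t_j}\bigr)_{1\le j\le m},
\]
where $\pi_{t_0}$ and $Y$ are held fixed, and the $U_j$ are independent and uniform on $\Sym_{I_j}$.
\end{theorem}

We prepare for the case of a single noisy gap with two lemmas. The first is set on an arbitrary filtered space.

\begin{lemma}\label{lem:tanaka}
Let $W$ be a $d$-dimensional $(\F_t)$-Brownian motion, and let $R=R_0+W^1+\ell$ be reflected at zero, where $R_0\ge0$ is $\F_0$-measurable. Suppose that $\chi$ is bounded and predictable and that $D=\chi R$ satisfies $D=\int_0^\cdot\chi\,dW^1$. Then $\E[D_t\mid\F_0\vee\sigma(W)]=0$ for all $t$.
\end{lemma}

\begin{proof}
Let $\phi$ be smooth with $\phi(0)=0$, and put $\psi(r)=\phi(r)/r$. Then $\chi\phi(R)=D\psi(R)$. Since $D\,d\ell=0$, the product rule gives
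\begin{equation}\label{odd}
 d\{\chi\phi(R)\}=\chi\phi'(R)\,dW^1+\tfrac12\chi\phi''(R)\,dt .
\end{equation}
Let $\Gamma\in\F_0$ be an event on which $R_0$ is bounded. Let $h:\R_+\to\R^d$ be a step function with compact support, and let $\PP^h$ have density $\exp(\int\langle h,dW\rangle-\frac12\int|h|^2\,dt)$. Define signed measures on $(0,\infty)$ by
\[
 \nu_t(\phi)=\E^h[\ind{\Gamma}\ind{\{R_t>0\}}\chi_t\phi(R_t)].
\]
They have Gaussian tails, and $\nu_0=0$. Suppose that $\nu_s=0$ and that $h^1=c$ on $(s,t)$. The function $\phi(r)=e^{-cr}\sin\lambda r$ satisfies $\frac12\phi''+c\phi'=-\frac12(c^2+\lambda^2)\phi$. By \eqref{odd} and Girsanov's Theorem,
\[
 \nu_t(\phi)=e^{-(c^2+\lambda^2)(t-s)/2}\,\nu_s(\phi)=0.
\]
The sine transform is injective, so $\nu_t=0$. Proceeding through the steps of $h$, we see that $\nu_t=0$ for all $t$. Hence $\E^h[\ind{\Gamma}D_t]=0$. The densities above are total in $L^2(\sigma(W))$, so the lemma follows.
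\end{proof}

For $k\notin Z$, call an open ball $B$ \emph{small} if there is $v\ne0$ such that $|v_k(y)-v|\le|v|/2$ on $\overline B\cap C$. Small balls exist around every $y$ with $k\in J(y)$.

\begin{lemma}\label{lem:wall}
Let $k\notin Z$, let $B$ be small, let $t_1<t_2$, and let $\Gamma\in\F_{t_1}$. Put $\tau=t_2\wedge\inf\{t\ge t_1:Y_t\notin B\}$ on $\Gamma$, and $\tau=t_1$ elsewhere. Let $\chi$ be bounded and predictable, and suppose that on $\Gamma$ the process $D=\chi G^k$ satisfies
\[
 dD=\chi\,d\eta^k\quad\text{and}\quad dG^k=d\eta^k+d\ell^k\qquad\text{on }[t_1,\tau].
\]
Let $F$ be the event that $\tau=t_2$ and $G^k$ has a zero in $[t_1,t_2]$. Then $\E[\ind{F}D_{t_2}\mid\G_{t_1}]=0$.
\end{lemma}

\begin{proof}
The Gram--Schmidt procedure gives a Lipschitz map $O$ from $\overline B\cap C$ to the orthogonal $d\times d$ matrices whose first row is $v_k^T/|v_k|$. Let $(q_t,m_t,O_t)$ equal $(|v_k|,\mu_k,O)(Y_t)$ for $t_1\le t<\tau$, and $(1,0,\mathrm{Id})$ afterwards. Let $c$ be the inverse of the clock $t\mapsto\int_{t_1}^tq^2\,ds$, let $\tilde\tau=c^{-1}(\tau)$, and set
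\[
 W_u=\int_{t_1}^{c(u)}\bigl(q\,O\,d\beta+m\,e_1\,ds\bigr).
\]
In the filtration $(\F_{c(u)})$, this is a Brownian motion with a bounded drift which vanishes after the bounded time $\tilde\tau$. It is therefore a Brownian motion under the equivalent measure $\mathbb Q$ given by Girsanov's Theorem. For $u\le\tilde\tau$ we have $W^1_u=\eta^k_{c(u)}-\eta^k_{t_1}$.

Let $\mathscr A=\F_{t_1}\vee\sigma(W)$. Up to time $\tilde\tau$, the process $Y_{c(u)}$ solves the reflected SDE in $C$ which is driven by $W$ and has the coefficients
\[
 \tilde\sigma=\sigma O^T/|v_k|,\qquad \tilde g=(g-\mu_k\tilde\sigma e_1)/|v_k|^2 .
\]
These extend to bounded Lipschitz functions on $C$. By pathwise uniqueness, $Y_c$ agrees up to $\tilde\tau$ with the strong solution $\widehat Y$ started at $Y_{t_1}$. On $\Gamma$, $\tilde\tau$ is the first time that $\widehat Y$ is outside $B$ or $\int|v_k(\widehat Y)|^{-2}\,du$ reaches $t_2-t_1$. Thus $\tilde\tau$, $c$, $q$, $m$, and $O$ are $\mathscr A$-measurable. The density $d\mathbb Q/d\PP$ and the increments of $\beta$ after $t_1$ are obtained by integrating these processes against $W$ and $du$. Hence the density is $\mathscr A$-measurable and $\G_{t_1}\subset\mathscr A$.

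Let $R$ be the reflection at zero of $G^k_{t_1}+W^1$, so that $R_u=G^k_{c(u)}$ for $u\le\tilde\tau$. Let $T_0$ be the first zero of $R$, and let $T_1$ be its first zero in $[\tilde\tau,\infty)$. Define
\[
 \tilde\chi_u=\chi_{c(u)}\ind{\{T_0<u\le\tilde\tau\}}+\chi_\tau\ind{\{T_0\le\tilde\tau<u\le T_1\}} .
\]
Then $\tilde D=\tilde\chi R=\int\tilde\chi\,dW^1$, and Lemma~\ref{lem:tanaka} gives $\E^{\mathbb Q}[\tilde D_u\mid\mathscr A]=0$ for all $u$. By continuity and dominated convergence, this remains true at the bounded, $\mathscr A$-measurable time $\tilde\tau$. It also holds under $\PP$, because the density is $\mathscr A$-measurable. Finally, $F\in\G_{t_1}$ and $\tilde D_{\tilde\tau}=D_{t_2}$ on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:names}]
The statement for a sequence of intervals follows from the statements for the individual intervals by successive conditioning. Indeed, two permutations which rank $X_{t_j}$ differ by a right factor in $\Sym_{J(Y_{t_j})}\subset\Sym_{I_{j+1}}$, and this factor is absorbed by $U_{j+1}$.

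We therefore fix $s<t$ and $I$, and we assume inductively that the theorem holds whenever all of the $I_j$ are proper subsets of $I$. We work on the event that $[s,t]$ has type $I$. Let $\gamma$ be the last time in $[s,t]$ at which $J(Y)=I$. If $\gamma=t$, then $\Sym_I$ fixes $Y_t$, and the claim follows from \eqref{coset}. By Lemma~\ref{lem:gaps}, this always happens when $I\subset Z$, which covers $I=\emptyset$. From now on we restrict to $\gamma<t$.

Suppose first that $|I\setminus Z|\ge2$. By Lemma~\ref{lem:start}, no gap starts an excursion at $\gamma$. So each $G^k$ with $k\in I$ has zeros which decrease to $\gamma$. On the other hand, $J(Y_u)\subsetneq I$ for $u\in(\gamma,t]$. For any $r$ we may therefore choose a typed partition
\begin{equation}\label{partition}
 \gamma<u_0<u_1<\dots<u_p=t,
\end{equation}
with $u_0,\dots,u_{p-1}$ in a given countable dense set, whose types are proper subsets of $I$ and can be cut into $r$ runs with union $I$. The choice is a function of $\beta$ and takes countably many values, so we may apply the inductive hypothesis to each value. By Lemma~\ref{lem:mix}, the conditional law of $X_t$ given $\G_{u_0}$ is within $N\theta^r$ of the law of $\pi_{u_0}UY_t$, where $U$ is uniform on $\Sym_I$. By \eqref{coset}, this is the law of $\pi_sUY_t$. We now condition on $\G_s$ and let $r\to\infty$.

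Suppose next that $I\setminus Z=\{k\}$. The other gaps in $I$ stay closed, so $G^k>0$ on $(\gamma,t]$. Lemma~\ref{lem:start} shows that $\gamma>s$ and that the other gaps in $I$ closed strictly before $\gamma$. By (A3), one of $k-1$ and $k+1$ is not in $I$. We treat the case $k-1\notin I$; in the other case, rank $k+1$ takes the role of rank $k$ and the sign of $\chi$ below is reversed. Let $K$ be the cluster of $I$ which contains $k$. Then $k$ is the first element of $K$, and the stabilizer of $Y_t$ is the subgroup of $\Sym_I$ which fixes $k$. In view of \eqref{coset}, we only need to show that $\pi_t(k)$ is conditionally uniform on $\pi_s(K)$.

Up to a null set, our event is a countable disjoint union of $\sigma(\beta)$-measurable events $E$ of the following kind. There are constants $s<t_1<t_2<t$ and a small ball $B$, with $J(y)\subset I$ on $\overline B\cap C$, such that on $E$
\[
 t_1<\gamma<t_2,\qquad Y([t_1,t_2])\subset B,\qquad I\setminus\{k\}\subset J(Y_{t_1}).
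\]
Fix one such event and two names $i\ne j$. Set
\[
 \Gamma=\bigl\{I\setminus\{k\}\subset J(Y_{t_1}),\ i,j\in\pi_{t_1}(K)\bigr\},\qquad
 \chi_u=\ind{\{\pi_u(k)=i\}}-\ind{\{\pi_u(k)=j\}},
\]
and define $\tau$ as in Lemma~\ref{lem:wall}. On $\Gamma$, during $[t_1,\tau]$, the ranks in $K\setminus\{k\}$ share one position and, by (A1), one component of $\xi$. Hence $X^i-X^j=\chi G^k$ and $d(X^i-X^j)=\chi\,d\eta^k$. On a subinterval where $G^k>0$, this gap is the difference between the fixed particle of rank $k$ and any other particle of the cluster. So $dG^k=d\eta^k$ there, and $V^k$ is constant on $[t_1,\tau]$. Lemma~\ref{lem:wall} now gives
\[
 G^k_{t_2}\,\E[\chi_{t_2}\mid\G_{t_1}]=0\qquad\text{on }E\cap\Gamma .
\]
On $E$ we have $G^k_{t_2}>0$, $\pi_{t_2}(k)=\pi_t(k)$, and $\pi_{t_1}(K)=\pi_s(K)$. Thus any two names in $\pi_s(K)$ are equally likely to be $\pi_t(k)$ given $\G_{t_1}$, and hence also given $\G_s$.
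\end{proof}

\section{Well-Posedness of the Martingale Problem}\label{sec:wp}

We begin with existence, for which (A1) is enough.

\begin{lemma}\label{lem:exist}
Let $g$ and $\sigma$ be bounded and Lipschitz, and assume (A1). Then \eqref{sde} has a weak solution for each initial point.
\end{lemma}

\begin{proof}
For $0<\eps\le1$, the coefficients $a+\eps\,\mathrm{Id}$ and $b$ are bounded and measurable, and the covariance is uniformly positive definite. The corresponding martingale problem therefore has a solution $\PP^\eps$ starting at $x$ \cite[Theorem 2.6.1]{Kr}. These laws are tight. Let $\PP$ be a limit point as $\eps\to0$.

Apply the It\^o--Tanaka formula to $\phi(X^i-X^j)$, where $\phi''=\ind{(-\delta,\delta)}$ and $|\phi'|\le\delta$. This gives
\[
 \E^\eps\int_0^t\ind{\{|X^i-X^j|<\delta\}}\,d\langle X^i-X^j\rangle\le N\delta,
\]
where $N$ does not depend upon $\eps$ or $\delta$. When $i$ and $j$ hold the ranks $k$ and $k+1$, this bracket grows at a rate of at least $|v_k(Y)|^2$. Summing over $i$ and $j$, we obtain
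\[
 \E^\eps\int_0^t\ind{\{G^k<\delta\}}\,|v_k(Y)|^2\,ds\le N\delta .
\]
The integral is a lower semicontinuous function of the path, so the same bound holds under $\PP$. Letting $\delta\to0$ and using (A1), we see that $J(Y_s)\subset Z$ for almost every $s$, $\PP$-a.s. By Remark~\ref{rem:ties}, $\PP$-almost every path spends zero time at the discontinuities of $a$ and $b$. The bounded functionals which define the martingale problem are then $\PP$-a.s.\ continuous, and we may pass to the limit.
\end{proof}

\begin{theorem}\label{thm:wp}
Let $g$ and $\sigma$ be locally Lipschitz, with $|g(y)|+\|\sigma(y)\|\le N(1+|y|)$, and assume (A1)--(A3). Then \eqref{sde} is well-posed.
\end{theorem}

\begin{proof}
Suppose first that the coefficients are bounded and Lipschitz. Existence is Lemma~\ref{lem:exist}. The law of $Y$ is determined by the initial point. Any finite set of times may be refined to a typed partition, starting at zero, by adding rational points. Theorem~\ref{thm:names} then determines the conditional law of $X$ at those times given $Y$. Hence the law of $X$ is unique.

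In general, compose $g$ and $\sigma$ with the radial projection onto $\{|y|\le r\}$. This projection preserves $C$ and $J(y)$. The new coefficients are bounded and Lipschitz, and they satisfy (A1)--(A3) with the same set $Z$. We now apply the localization theorem of Brunick \cite[Theorem 5.9]{Br}. It states that measurable coefficients with $\|a(x)\|+|b(x)|^2\le N(1+|x|^2)$ give a well-posed martingale problem if, on each set of an open cover, they agree with the locally bounded coefficients of a well-posed problem.
\end{proof}

For constant coefficients, none of the three conditions can be relaxed.

\begin{theorem}\label{thm:iff}
Let $g$ and $\sigma$ be constant. Then \eqref{sde} is well-posed if and only if (A1), (A2), and (A3) hold.
\end{theorem}

\begin{proof}
Only the necessity remains, so assume that \eqref{sde} is well-posed. In each case below we specify a set $I$, choose $x\in C$ with $J(x)=I$, and let $(X,\beta)$ be a solution starting at $x$. Let $B$ be an open ball centered at $x$ which is so small that each $z\in\overline B$ has $J(z^\downarrow)\subset I$ and is ranked only by elements of $\Sym_I$. This ball is invariant under $\Sym_I$. Let $\tau$ be the exit time from $B$. Any process which solves \eqref{sde} until it leaves $B$ can be continued to a global solution \cite[Theorem 6.1.2 and Exercise 6.7.4]{SV}. So all such processes starting at $x$ have the same law when stopped at $\tau$.

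Suppose that $k\in Z$ and $\mu_k\ne0$, and take $I=\{k\}$. Before $\tau$, the process $D=\langle\alpha_k,X\rangle$ is absolutely continuous, with $|\dot D|=|\mu_k|$ and $D\dot D=\mu_k|D|$. If $\mu_k<0$, the second identity forces $D=0$, which contradicts the first. If $\mu_k>0$, then $x+\xi$ and $s_k(x+\xi)$ both solve the equation until they leave $B$, and their laws differ. Thus (A1) holds, and Lemmas~\ref{lem:rank} and~\ref{lem:gaps} are available.

We treat the other two conditions together. If (A2) fails for $k$ and $l$, take $I=\{k,l\}$ and let $H$ be the set of even permutations in $\Sym_I$. If instead (A3) fails at $k$, take $I=\{k-1,k,k+1\}$ and let $H$ consist of the identity and the reversal of the ranks $k-1,\dots,k+2$. In both cases, $v_j=c_jv_k$ for $j\in I$, with $c_j\ge0$. Let $\lambda$ be the largest of the ratios $\mu_j/c_j$ with $j\in I\setminus Z$, and let $R$ be the reflection at zero of $\langle v_k,\beta_t\rangle+\lambda t$. Then $c_jR-\eta^j$ is nondecreasing. By \eqref{gap0}, $G^j-c_jR$ is nonincreasing whenever it is positive, so
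\begin{equation}\label{dom}
 G^j\le c_jR,\qquad j\in I.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of $\{\alpha_j:j\in I\}$. The elements of $\Sym_I$ commute with $\Pi$ and fix its kernel. By \eqref{dom}, $U=\Pi X$ satisfies $|U|\le NR$ up to time $\tau$.

Consider an excursion of $R$ which starts at $\gamma<\tau$. During this excursion,
\[
 \eta^j_t-\eta^j_\gamma=c_jR_t-(c_j\lambda-\mu_j)(t-\gamma),\qquad j\in I.
\]
Almost surely, every excursion satisfies $R_t/(t-\gamma)\to\infty$ as $t\downarrow\gamma$, since its initial part is absolutely continuous with respect to a multiple of a three-dimensional Bessel process \cite[Section XII.4]{RY}. Hence $Y_\gamma+\xi_t-\xi_\gamma$ stays in $C$ for a while, and it equals $Y_t$ by uniqueness for the Skorokhod problem. In particular, $J(Y_t)=I\cap Z$ on an initial part of the excursion. When (A3) fails, this persists, with $G^k=R$, until the excursion ends or $\tau$ occurs.

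Let $w$ be the first permutation, in a fixed enumeration, which ranks $X$ on this initial part. We claim that throughout the excursion, up to time $\tau$,
\begin{equation}\label{center}
 \sum_{h\in H}hw^{-1}U_t=0 .
\end{equation}
When (A2) fails, $H$ acts on the plane $\Pi\R^n$ as a rotation group of order two or three. When (A3) fails, $w^{-1}U_t=\Pi Y_t$ is a multiple of $(1,1,-1,-1)$ on the four ranks involved, and reversal changes its sign. This proves \eqref{center}.

We now relabel the particles. Given $\F_\infty$, attach to the excursions of $R$ independent labels $h$ which are uniform on $H$, and reveal each label when its excursion starts. The conditional law of the labels revealed by time $t$ depends only upon $R|_{[0,t]}$, so $\beta$ is still a Brownian motion in the enlarged filtration. Let $\rho$ be the predictable process which equals $hw^{-1}$ during each excursion and the identity when $R=0$. Let $S_i$ be the time at which $R$ first reaches $\delta$ during the $i$th excursion to do so, and let $T_i$ be the end of that excursion. With $t$ replaced by $t\wedge\tau$ throughout,
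\[
 \int_0^t\sum_i\ind{(S_i,T_i)}\,\rho\,dU=\sum_{S_i\le t}\rho_{S_i}U_{T_i\wedge t}-\sum_{S_i\le t}\rho_{S_i}U_{S_i}.
\]
As $\delta\to0$, the left side converges to $\int_0^t\rho\,dU$, because the zero set of $R$ is Lebesgue null. The first sum is within $N\delta$ of $\rho_tU_t$. Given $\F_\infty$, the terms of the second sum are independent, bounded by $N\delta$, and centered by \eqref{center}. Their expected number is $O(1/\delta)$ by the upcrossing inequality, so this sum tends to zero in $L^2$. Therefore $X'=\rho X$ satisfies
\[
 X'_t=x+\int_0^t\rho\,\pi\,d\xi,\qquad t\le\tau .
\]
The permutation $\rho_t\pi_t$ ranks $X'_t$, and $J(Y_t)\subset Z$ for almost every $t$. By Remark~\ref{rem:ties}, $X'$ solves \eqref{sde} up to $\tau$, and so does $s_kX'$.

Both processes have the ranked process $Y$. Up to $\tau$, the process $R$ is a measurable function of $Y$, since $\eta^k=\int\ind{\{J(Y)=I\cap Z\}}\,dG^k$ there. Almost surely, $R$ starts excursions before $\tau$. On the initial part of each of them, $X'_t\in HY_t$ and $s_kX'_t\in s_kHY_t$. These two sets are disjoint. When (A2) fails, this is because $Y_t$ has trivial stabilizer. When (A3) fails, the coordinates $k-1$ and $k$ are equal at each point of the first set and different at each point of the second. So the two stopped laws differ, which is a contradiction.
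\end{proof}

We may now return to the first example of the introduction.

\begin{corollary}\label{cor:indep}
The system \eqref{indep} with constant coefficients is well-posed if and only if \eqref{indepcond} holds. It is also well-posed if $g_k$ and $\sigma_k$ are locally Lipschitz functions of $X^i_t$ with linear growth and $\sigma_k^2+\sigma_{k+1}^2>0$ everywhere for each $k\in\Delta$.
\end{corollary}

\begin{proof}
The martingale problem is the one given by \eqref{ab} with $\sigma$ diagonal, so $v_k=\sigma_ke_k-\sigma_{k+1}e_{k+1}$. We have $\langle v_k,v_l\rangle\le0$ for $k\ne l$, which gives (A2). In the constant case, $k\in Z$ exactly when $\sigma_k=\sigma_{k+1}=0$. Thus (A3) always holds, and (A1) is \eqref{indepcond}. In the second case, $Z$ is empty and (A1) holds by assumption.
\end{proof}

\section{The Natural Filtration}\label{sec:filt}

Our last result concerns the information carried by the particles.

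\begin{theorem}\label{thm:filt}
Let $g$ and $\sigma$ be constant, and suppose that $Z=\emptyset$ and that (A2) holds. Then, for every initial point, the augmented natural filtration of $X$ is generated by a Brownian motion whose dimension is the rank of $\sigma$.
\end{theorem}

The law of $X$ depends upon $\sigma$ only through $\sigma\sigma^T$, so we may assume that $\sigma$ has rank $d$. Since $\sigma\beta_t=\int_0^t\pi^T\,dX-gt$, the process $\beta$ is then adapted to $X$, and we take $(\F_t)$ to be the augmented filtration of $X$.

Set $\chi^k_t=\sgn\bigl(\pi_t(k+1)-\pi_t(k)\bigr)$. By Lemma~\ref{lem:start}, each excursion of $G^k$ starts at a time when no other gap is closed. So $\chi^k$ is constant on an initial part of the excursion, and we call this constant its \emph{sign}. Let $\HH_t$ be generated by the null sets, by $\beta|_{[0,t]}$, and by the signs of all excursions of the gaps which start before $t$. We first show that multiple collisions contribute no further information.

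\begin{lemma}\label{lem:signs}
$X_t$ is $\HH_t$-measurable for each $t$.
\end{lemma}

\begin{proof}
We use some standard facts from \cite[Sections 2.2--2.5]{BB}. Let $\len w$ be the number of inversions of $w$. Each $w$ factors uniquely as $w=w^Iw_I$, where $w_I\in\Sym_I$ and $w^I$ is the shortest element of $w\Sym_I$. Moreover, $\len(w^Iu)=\len w^I+\len u$ for $u\in\Sym_I$. The map $w\mapsto w^I$ preserves the Bruhat order. By the subword property, so does $w\mapsto w^Iu$ for each fixed $u\in\Sym_I$. The length is strictly increasing for this order, and $\Sym_I$ has a least element $1$ and a greatest element $w_0$.

By Lemma~\ref{lem:gaps} and Fubini's Theorem, there is a countable dense set $\mathbb T\subset(0,\infty)$ such that $J(Y_t)=\emptyset$ a.s.\ for $t\in\mathbb T$. We claim that, for $t\in\mathbb T$ and $s<t$, the factor $(\pi_t)_I$ is $\HH_t$-measurable on the event that $[s,t]$ has type $I$. On that event we have
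\begin{equation}\label{update}
 \pi_t=(\pi_s)^I(\pi_t)_I
\end{equation}
by \eqref{coset}. Applying the claim and \eqref{update} along a typed partition of $[0,t]$ proves the lemma for $t\in\mathbb T$, and the general case follows by continuity.

We prove the claim by induction on $|I|$. It is trivial for $I=\emptyset$. If $I=\{k\}$, then $(\pi_t)_I$ is determined by $\chi^k_t$, which is the sign of the current excursion of $G^k$. If $|I|\ge2$, fix $r$ and choose the partition \eqref{partition} with points in $\mathbb T$. Let $I_1,\dots,I_p$ be its types, and put $U_j=(\pi_{u_j})_{I_j}$. These variables are $\HH_t$-measurable by the inductive hypothesis. By Theorem~\ref{thm:names}, given $\beta$ they are independent and uniform on the groups $\Sym_{I_j}$.

Let $\Phi:\Sym_I\to\Sym_I$ be obtained by applying the maps $w\mapsto w^{I_j}U_j$ in the order $j=1,\dots,p$. We have $(w^Iu)^{I_j}=w^Iu^{I_j}$ for $u\in\Sym_I$, so \eqref{update} gives $(\pi_t)_I=\Phi((\pi_{u_0})_I)$. As $\Phi$ is monotone,
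\[
 \Phi(1)\le(\pi_t)_I\le\Phi(w_0).
\]
For fixed $w$, the conditional law of $\Phi(w)$ given $\beta$ is that of $wU_1\cdots U_p$. Lemma~\ref{lem:mix} therefore gives
\[
 \PP[\Phi(1)\ne\Phi(w_0)\mid\beta]\le\E[\len\Phi(w_0)-\len\Phi(1)\mid\beta]\le N\theta^r .
\]
So $(\pi_t)_I$ agrees with the $\HH_t$-measurable variable $\Phi(1)$ outside an event of probability at most $N\theta^r$. Letting $r\to\infty$ proves the claim.
\end{proof}

It remains to store $\beta$ and all of the signs in a single Brownian motion. We do this by multiplying $d\beta$ by $\chi^k$ on very short intervals which cover the starting times of the excursions.

\begin{proof}[Proof of Theorem~\ref{thm:filt}]
For $m\ge1$, let $F_m$ be the closed set of times $t\le m$ at which one gap is zero and all of the others are at least $1/m$. Let $\delta_m\in(0,1/m)$ be constants to be chosen below. We construct disjoint intervals $[S,T)$ in stages. At stage $m$, let $S$ be the first time in $F_m$ which is not yet covered. Let $T$ be the first later time at which some gap has moved by $\delta_m$ from its value at $S$, or an interval from an earlier stage begins, or the time $m+1$ is reached. Repeat this until $F_m$ is covered. By uniform continuity, each stage produces finitely many intervals. The endpoints are nonanticipating functions of $Y$, and hence of $\beta$.

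Each interval carries the index $k$ for which $G^k_S=0$, and no other gap closes during $[S,T]$. Let $K^m=\chi^k$ on $(S,T]$ for every interval from the first $m$ stages, and let $K^m=1$ elsewhere. Define $K$ in the same way using all of the stages. Then
\[
 \beta^{(m)}=\int K^m\,d\beta\qquad\text{and}\qquad W=\int K\,d\beta
\]
are $d$-dimensional $(\F_t)$-Brownian motions.

We first check that $\beta$ is adapted to $\beta^{(m)}$. Outside the intervals, $d\beta=d\beta^{(m)}$. On an interval with index $k$, the ranks $k$ and $k+1$ are held by a fixed pair of names $i<j$, and $D=X^i-X^j$ satisfies
\[
 dD=\mu_k\sgn(D)\,dt+\langle v_k,d\beta^{(m)}\rangle,\qquad D_S=0.
\]
A scalar SDE with bounded measurable drift and nonzero constant diffusion coefficient has a pathwise unique strong solution \cite{Zv}. So $D$, and with it $d\beta=\sgn(D)\,d\beta^{(m)}$, is recovered from $\beta^{(m)}$. We now go through the endpoints in chronological order. Once $\beta$ has been recovered up to one endpoint, we know which rule is in force, and following that rule gives an adapted process which agrees with $\beta$ until the next endpoint. As the endpoints are nonanticipating, this process also identifies the next endpoint. Hence there are Borel maps $\Psi_{m,t}$ with $\beta_t=\Psi_{m,t}(\beta^{(m)}|_{[0,t]})$ a.s.

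We now choose the $\delta_m$. Let $Q_m\subset[0,m]$ be finite sets which increase to the nonnegative rationals. By Lusin's Theorem for Wiener measure, there is $\eps_m>0$, depending only upon $\delta_1,\dots,\delta_m$, such that
\begin{equation}\label{lusin}
 \PP\bigl[\,|\Psi_{m,t}(W'|_{[0,t]})-\beta_t|>1/m\,\bigr]\le1/m,\qquad t\in Q_m,
\end{equation}
for every Brownian motion $W'$ with $\E\sup_{[0,m]}|W'-\beta^{(m)}|^2\le\eps_m$. The intervals of stage $j$ lie in the set $\{t\le j+1:\min_kG^k_t\le\delta_j\}$, whose expected length tends to zero with $\delta_j$ by Lemma~\ref{lem:gaps}. We take $\delta_1=1/2$ and choose the remaining $\delta_j$ successively so that this expected length is at most $2^{-j}(16d)^{-1}\min_{m<j}\eps_m$. Doob's inequality then shows that \eqref{lusin} holds with $W'=W$ for every $m$. Letting $m\to\infty$, we conclude that $\beta$ is adapted to $W$.

The bracket $\langle W^1,\beta^1\rangle=\int K\,dt$ is therefore also adapted to $W$. If $G^k$ starts an excursion at $\gamma$, then $\gamma$ belongs to some $F_m$, and hence to an interval $[S,T)$ with index $k$. The sign of the excursion is the right derivative of the bracket at $\gamma$. By Lemma~\ref{lem:signs}, $X$ is adapted to $W$. Since $W$ is adapted to $X$, the two augmented filtrations coincide.
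\end{proof}

\begin{remark}
The hypothesis $Z=\emptyset$ cannot simply be dropped. Consider \eqref{indep} with $n=3$, zero drift, variances $(1,0,0)$, and $X_0=0$. This system is well-posed. Its projection onto the plane $\{x^1+x^2+x^3=0\}$ is Walsh's process on three rays, which no Brownian filtration carries \cite{Ts}. We also note that $W$ is in general different from the Brownian motion $B$ in \eqref{indep}, so Theorem~\ref{thm:filt} makes no claim about strong solutions of that equation.
\end{remark}

\end{document}
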